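\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sp}{\mathbf{S}_p}
\setlist{nolistsep}

\title{Maximum evasive sets in a random subset of $\mathbb{F}_q^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of $\F_q^d$ is $(k,c)$-evasive if it has fewer than $c$ points on every $k$-flat. We prove an optimal balanced supersaturation theorem for this property, for all $k$, $c$ and $d$, which solves a problem of Chen, Nie, Yu and Zhang. For large $c$, it determines the size of a largest evasive subset of a $p$-random set for every $p$, up to a factor $\log^2 q$. For every $c\ge k+2$, it does so up to the end of the plateau. The case $k=d-1$, $c=d+1$ gives a short proof of their theorem on sets in general position. We also obtain the corresponding results for sets that evade algebraic varieties, for every degree in codimension one or two and for all large degrees in any codimension. Here the height of the plateau is given by the dimension of the Chow variety. The main tool is a lemma that finds many evenly populated flats in an arbitrary weighted matroid.
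\end{abstract}

\section{Introduction}

Let $q$ be a prime power, and let $1\le k<d$ and $c\ge k+2$ be integers. A set $S\subseteq\F_q^d$ is \textit{$(k,c)$-evasive} if every $k$-flat (affine subspace of dimension $k$) contains fewer than $c$ points of $S$. The case $k=1$, $c=3$ gives caps, and the case $k=d-1$, $c=d+1$ gives sets in general position. Evasive sets were used by Pudl\'ak and R\"odl~\cite{PR} in Ramsey theory. They have since become a standard tool in list decoding~\cite{Gur,DL} and incidence geometry~\cite{ST}.

Two quantities govern their size:
\begin{equation}\label{eq:NM}
N=q^{d-k}\qquad\text{and}\qquad M=N^{1-\frac{k}{c-1}}.
\end{equation}
The space is a union of $N$ parallel $k$-flats, so an evasive set has fewer than $cN$ points. Algebraic constructions reach $\Omega(N)$ when $c$ is large in terms of $d$ and $k$~\cite{DL,ST,LNZ}. Random sampling followed by deletion reaches $\Omega(M)$.

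In this paper we study the random Tur\'an problem for evasive sets. Let $\Sp$ contain each point of $\F_q^d$ independently with probability $p$, and let $\alpha_{k,c}(\F_q^d,p)$ be the size of a largest $(k,c)$-evasive subset of $\Sp$.

Most earlier work concerns general position. The planar case was studied by Roche-Newton and Warren~\cite{RW} and by Bhowmick and Roche-Newton~\cite{BR}. It was settled up to polylogarithmic factors by Chen, Liu, Nie and Zeng~\cite{CLNZ}; see also~\cite{Nen}. Balogh and Luo~\cite{BL} settled $d=3$, and Chen, Nie, Yu and Zhang~\cite{CNYZ} settled every $d$. Caps in random sets were studied by Mattheus and Van de Voorde~\cite{MV}.

The upper bounds in these works come from the container method~\cite{BMS,SaTh}. Its input is a \textit{balanced supersaturation} theorem in the sense of Morris and Saxton~\cite{MS}: every large set contains many forbidden configurations, and no small set lies in too many of them. For general $k$ and $c$, Lim, Nie and Zeng~\cite{LNZ} proved a weak theorem of this kind and deduced that there are $2^{O(N)}$ evasive sets. Chen, Nie, Yu and Zhang~\cite[Section~9]{CNYZ} proposed finding the optimal form, together with the counting and random Tur\'an theorems that should follow from it.

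We solve this problem. For a family $\cS$ of sets, let $\Delta_s(\cS)$ be the largest number of members of $\cS$ that contain a given $s$-set.

\begin{theorem}\label{thm:main}
For all $k\ge1$ and $c\ge k+2$ there is a constant $C=C(k,c)$ such that the following holds for every $d>k$ and every prime power $q$. If $X\subseteq\F_q^d$ and $|X|=n\ge CN$, then there is a family $\cS$ of $c$-subsets of $X$, each lying on a $k$-flat, such that
\begin{enumerate}[label=\rm(\roman*)]
\item $|\cS|\ge n^c/(CM^{c-1})$;
\item $\Delta_s(\cS)\le C(n/M)^{c-s}$ for $1\le s\le c$.
\end{enumerate}
\end{theorem}

When $k=d-1$ and $c=d+1$, we have $M=q^{1/d}$, and this is the main theorem of~\cite{CNYZ}. The value of $M$ is best possible: for $X=\F_q^d$ only $O(n^c/M^{c-1})$ sets of size $c$ lie on a $k$-flat.

In the next two theorems $d$, $k$ and $c$ are fixed and $q\to\infty$. We call $c$ \textit{attainable} if $\F_q^d$ contains an evasive set of size $\Omega(N)$. Every sufficiently large $c$ is attainable. When $k=d-1$, the moment curve shows that every $c\ge d+1$ is.

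\begin{theorem}\label{thm:turan}
Suppose that $pq^d\to\infty$, and write $\alpha=\alpha_{k,c}(\F_q^d,p)$. Asymptotically almost surely, the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item If $p\le M/q^d$, then $\alpha=\Theta(pq^d)$. If $p=o(M/q^d)$, then $\alpha=(1+o(1))pq^d$.
\item If $M/q^d\le p\le (M/N)\log^2q$, then $\Omega(M)\le\alpha\le O(M\log^2q)$.
\item If $p\ge (M/N)\log^2q$, then $\alpha=O(pN)$, and $\alpha=\Theta(pN)$ if $c$ is attainable.
\end{enumerate}
\end{theorem}

Thus a random set contains essentially no evasive set larger than those given by the two constructions above. The number of evasive sets of a given size drops abruptly at the same scale $M$.

\begin{theorem}\label{thm:count}
Let $A(\ell)$ be the number of $(k,c)$-evasive $\ell$-subsets of $\F_q^d$. There are constants $\varepsilon,K>0$ such that, for large $q$,
\[
A(\ell)\ge 8^{-\ell}\binom{q^d}{\ell}\quad\text{if }\ell\le\varepsilon M,
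\qquad\qquad
A(\ell)\le\binom{KN}{\ell}\quad\text{if }\ell\ge M\log^2q .
\]
If $c$ is attainable, then also $A(\ell)\ge\binom{\varepsilon N}{\ell}$ for all $\ell$.
\end{theorem}

Our method is not restricted to flats. A set $S\subseteq\F_q^d$ is \textit{$(D,k,c)$-evasive} if it has fewer than $c$ points on every variety of pure dimension $k$ and degree at most $D$. Varieties are taken over $\overline{\F}_q$ and may be reducible. Dvir, Koll\'ar and Lovett~\cite{DKL} constructed large sets of this kind. By~\cite[Theorem~1.1]{LNZ}, they exist with size $\Omega(N)$ once $c$ is large in terms of $D$, $k$ and $d$, so again every large $c$ is attainable.

For $D\ge2$ put
\begin{equation}\label{eq:tm}
t=\binom{D+k+1}{k+1}-1\qquad\text{and}\qquad m=t+(k+2)(d-k-1).
\end{equation}
The number $m$ is the dimension of the family of degree $D$ hypersurfaces in $(k+1)$-flats.

\begin{theorem}\label{thm:var}
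Let $D\ge2$ and $c>t$. Keep $N=q^{d-k}$, and replace $M$ by
\begin{equation}\label{eq:Mvar}
M=q^{(c(d-k)-m)/(c-1)}.
\end{equation}
\begin{enumerate}[label=\rm(\alph*)]
\item Theorem~\ref{thm:main} holds, with $C=C(D,k,c)$, for $c$-sets that lie on a variety of pure dimension $k$ and degree at most $D$. The upper bounds in Theorems~\ref{thm:turan} and~\ref{thm:count} hold for $(D,k,c)$-evasive sets.
\item If $m\ge D(k+1)(d-k)$, then Theorems~\ref{thm:turan} and~\ref{thm:count} hold in full for $(D,k,c)$-evasive sets.
\end{enumerate}
\end{theorem}

The condition in (b) holds for every $D\ge 2$ when $k\ge d-2$, as one checks from $\binom{D+u}{u}\ge1+Du+\binom D2\binom u2$. For any $d$ and $k$, it holds for all large $D$. In particular, the theorem covers curves and surfaces of every degree in $\F_q^3$.

As in~\cite{BL,CNYZ}, we build forbidden configurations by choosing points inside a random flat. The first step of our key lemma is a weighted form of the descent to a balanced flat in~\cite{CNYZ}. The new step lifts balanced flats of a low rank to balanced flats of the required rank by a resampling argument. It replaces the support-enlarging substitutions of~\cite{CNYZ} and needs no case distinction by density. It also gives evenly populated flats, rather than single dependent sets. This is what allows us to treat every $c$, and to apply the lemma twice for varieties.

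\medskip
\textbf{Organization of the paper.}
Section~\ref{sec:pre} contains notation and standard tools, and Section~\ref{sec:outline} outlines the argument. The key lemma is proved in Section~\ref{sec:key}. Balanced supersaturation is proved for flats in Section~\ref{sec:flats} and for varieties in Section~\ref{sec:var}. Section~\ref{sec:apps} derives the random Tur\'an and counting theorems, and Section~\ref{sec:end} records what remains open.

\section{Preliminary}\label{sec:pre}

\subsection{Notation}

We work with a finite simple matroid $X$. The reader may think of a finite set of points in an affine or projective space, where the rank of a set is one more than the dimension of its span. A \textit{flat of $X$} is a subset of $X$ that is closed under span, and $\langle x_1,\dots,x_i\rangle$ is the flat of $X$ spanned by $x_1,\dots,x_i$. A flat of rank one is a single point. All bases are ordered.

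We call $X$ \textit{$(r,Q)$-bounded}, where $Q\ge1$, if each flat of rank $r-1$ lies in at most $Q$ flats of rank $r$. This property passes to subsets. In $\F_q^d$, a $(j-1)$-flat lies in $(q^{d-j+1}-1)/(q-1)$ flats of dimension $j$. Hence
\begin{equation}\label{eq:bounded}
\text{every $X\subseteq\F_q^d$ is $(j+1,\,2q^{d-j})$-bounded for $1\le j\le d$.}
\end{equation}

Let $\mu$ be a probability measure on $X$. After deleting points we may assume that $\mu$ has full support. We put $\|\mu\|=\max_x\mu(x)$, and we also write $\mu$ for the product measure on $X^i$. For a flat $G$ of rank $i$, let $Z(G)$ be the measure of the set of its bases. Then $Z(G)\le\mu(G)^i$, and the sum of $Z(G)$ over all flats of rank $i$ is at most $1$.

A flat $G$ is \textit{$\varepsilon$-balanced} if $\mu(H)\le\varepsilon\mu(G)$ for every flat $H\subsetneq G$.

For a sequence $y=(y_1,\dots,y_c)$ and $I\subseteq[c]$, put $y_I=(y_i)_{i\in I}$. We write $a_+=\max\{a,0\}$.

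\subsection{Basic properties and tools}

\begin{lemma}\label{lem:basic}
Let $\mu$ be a probability measure on a simple matroid $X$.
\begin{enumerate}[label=\rm(B\arabic*)]
\item\label{B1} If $G$ is $\varepsilon$-balanced of rank $i$ and $\varepsilon\le1/(2i)$, then $Z(G)\ge\mu(G)^i/2$.
\item\label{B2} If $X$ is $(r,Q)$-bounded and $a>0$, then the flats $F$ of rank $r$ with $\mu(F)<a/Q$ satisfy $\sum Z(F)\le a$.
\item\label{B3} Let $G\subseteq F$ be flats of ranks $i$ and $r$. Let $Z'$ be the measure of the bases of $F$ whose first $i$ entries span $G$. Then $Z(G)Z(F)\le2^r\mu(F)^iZ'$.
\item\label{B4} Let $H\subsetneq F$ be flats. Let $Z_0$ be the measure of the bases of $F$ with no entry in $H$. Then $Z_0\,\mu(H)\le Z(F)\,\mu(F\setminus H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{B1}, sample $i$ points from $\mu$ conditioned on $G$. Each of them lies in the span of the earlier ones with probability at most $\varepsilon$.

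For \ref{B2}, fix the first $r-1$ entries of a basis. The last entry must lie in one of at most $Q$ flats, each of measure less than $a/Q$.

For \ref{B3}, take a basis $A$ of $G$ and a basis $B$ of $F$. Extend $A$ to a basis of $F$ by appending $r-i$ entries of $B$, keeping their order. The pair $(A,B)$ can be recovered from the new basis, the $i$ unused entries of $B$, and their positions in $B$. This only rearranges coordinates, so it preserves the product measure. There are at most $2^r$ choices for the positions.

For \ref{B4}, take a basis $B$ of $F$ that avoids $H$, and a point $y\in H$. Some entry of $B$ can be replaced by $y$ to give a basis of $F$, and $y$ is the only entry of the new basis in $H$. So $(B,y)$ can be recovered from the new basis and the removed entry, which lies in $F\setminus H$.
\end{proof}

\begin{lemma}[Chernoff bounds {\cite[Section~2.1]{JLR}}]\label{lem:chernoff}
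Let $Y$ be a sum of independent indicator variables. Then $\Pr[Y\le\E Y/2]\le e^{-\E Y/8}$, and $\Pr[Y\ge h]\le e^{-h}$ for all $h\ge7\,\E Y$.
\end{lemma}

\begin{lemma}[Container lemma {\cite[Proposition~3.1]{BMS}}]\label{lem:container}
For all $c$ and $K$ there is $\gamma>0$ with the following property. Let $\cS$ be a nonempty $c$-uniform hypergraph on $n$ vertices, let $0<\tau<1$, and suppose that $\Delta_s(\cS)\le K\tau^{s-1}|\cS|/n$ for $1\le s\le c$. Then there is a map $f$, from vertex sets to vertex sets of size at most $(1-\gamma)n$, such that every independent set is contained in $T\cup f(T)$ for some $T$ with $|T|\le c\lceil\tau n\rceil$.
\end{lemma}

It is convenient to construct a distribution on forbidden sets, as in Nenadov and Pham's treatment of containers~\cite{NP}. The next lemma turns such a distribution into a family.

\begin{lemma}\label{lem:sample}
For all $c\ge2$ and $K\ge1$, the following holds when $n$ is large enough. Let $|X|=n$ and $1\le M\le n^{1-1/c}$. Let $\mathbf E$ be a random $c$-subset of $X$ such that
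\begin{equation}\label{eq:spread}
\Pr[L\subseteq\mathbf E]\le KM^{|L|-1}n^{-|L|}\qquad\text{for every nonempty }L\subseteq X .
\end{equation}
Then there is a family $\cS$ of possible values of $\mathbf E$ such that $|\cS|\ge n^c/(2KM^{c-1})$ and $\Delta_s(\cS)\le7(n/M)^{c-s}$ for $1\le s\le c$.
\end{lemma}

\begin{proof}
Put each $c$-set $E$ into $\cS$ independently with probability $\Pr[\mathbf E=E]\,n^c/(KM^{c-1})$. By \eqref{eq:spread}, this is at most $1$. We have $\E|\cS|=n^c/(KM^{c-1})\ge n/K$, and the expected degree of an $s$-set is at most $(n/M)^{c-s}$. For $s<c$, this last bound is at least $n^{1/c}$. By Lemma~\ref{lem:chernoff}, the required bounds fail with probability at most $e^{-n/(8K)}+cn^c\exp(-n^{1/c})<1$. The bound for $s=c$ is trivial.
\end{proof}

\section{Proof outline}\label{sec:outline}

Let $r=k+1$ and $|X|\ge CN$. By the pigeonhole principle, $r$ random points of $X$ usually span a flat $F$ that contains many further points of $X$. We would like to choose $c$ points independently from $F$. If any $r$ of them were likely to form a basis of $F$, then any $r$ of them would be distributed, up to a constant factor, like independent points of $X$. Theorem~\ref{thm:main} would follow.

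The difficulty is that the points of $F$ may be concentrated on a few smaller flats. We must show that this does not happen for a positive proportion of the flats $F$.

\medskip
\textbf{Step 1.} By repeatedly passing to a heavy subflat, we find a rank $i\ge2$ for which $i$ random points span an $\varepsilon$-balanced flat with probability at least $\eta$. The constants can be arranged so that $\varepsilon$ is much smaller than $\eta^r$.

\textbf{Step 2.} We glue $r-i+1$ balanced flats of rank $i$ along $i-1$ common points. By convexity, $r$ random points have this form with probability about $\eta^r$ or more.

\textbf{Step 3.} Assign to each flat $F$ of rank $r$ a proper subflat $H(F)$. One of the glued flats is not contained in $H(F)$. Resampling its basis changes neither $F$ nor $H(F)$, so this basis meets $H(F)$ with probability $O(\varepsilon)$. Since the glued flats share a point, it follows that the whole tuple almost always avoids $H(F)$.

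\textbf{Step 4.} Consequently, given $F$, the first point of the tuple is not concentrated on any proper subflat. We draw the $c$ points from its conditional distribution.

\medskip
For varieties we use this argument twice. We first choose a $(k+1)$-flat, and then a hypersurface inside it. The second choice is a choice of hyperplane after a Veronese embedding.

\section{The balanced flat lemma}\label{sec:key}

\begin{lemma}\label{lem:key}
For every $r\ge2$ and $0<\delta\le1/2$ there is a constant $K$ with the following property. Let $X$ be an $(r,Q)$-bounded simple matroid, and let $\mu$ be a probability measure on $X$ with $\|\mu\|\le1/(KQ)$. Then one of the following holds.
\begin{enumerate}
\item[\rm(S)] Some flat of rank at most $r$ has measure at least $1/K$.
\item[\rm(R)] There is a probability distribution $\pi$ on the flats of rank $r$, and for each $F$ in its support a probability measure $\nu_F$ on $F$, such that
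\begin{enumerate}[label=\rm(R\arabic*)]
\item\label{R1} $\mu(F)\ge1/(KQ)$ and $\pi(F)\le K\mu(F)^r$;
\item\label{R2} $\nu_F(x)\le K\mu(x)/\mu(F)$ for every $x\in F$;
\item\label{R3} $\nu_F(H)\le\delta$ for every flat $H$ of rank less than $r$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=r,r-1,\dots,2$ in turn, define
\[
\theta_i=\varepsilon_{i+1}\cdots\varepsilon_r,\qquad
\eta_i=\frac{\theta_i^{\,i}}{r2^{r+2}},\qquad
\beta_i=\frac{\eta_i^{\,r}}{2},\qquad
\varepsilon_i=\frac{\delta\beta_i}{8r^2},
\]
where $\theta_r=1$. Put $\theta_1=\varepsilon_2\cdots\varepsilon_r$, and let $K$ be large in terms of all these constants. Note that $\varepsilon_i\le1/(2r)$.

Suppose that (S) fails. Let $x_1,\dots,x_r$ be independent samples from $\mu$. Each of them lies in the span of the earlier ones with probability less than $1/K$, so
\begin{equation}\label{eq:dep}
\Pr[\langle x_1,\dots,x_r\rangle\text{ has rank less than }r]\le r/K .
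\end{equation}
Throughout the proof, $F$ denotes a flat of rank $r$.

\begin{claim}\label{cl:level}
There is an $i\in\{2,\dots,r\}$ such that, with probability at least $\eta_i$, the tuple $(x_1,\dots,x_i)$ is a basis of an $\varepsilon_i$-balanced flat.
\end{claim}

\begin{proof}[Proof of claim]
By \eqref{eq:dep} and \ref{B2}, the flats $F$ with $\mu(F)\ge1/(4Q)$ satisfy $\sum Z(F)\ge1/2$. Take such an $F$ and put $G_r=F$. As long as $j\ge2$ and $G_j$ is not $\varepsilon_j$-balanced, choose a flat $G_{j-1}\subset G_j$ of rank $j-1$ with $\mu(G_{j-1})>\varepsilon_j\mu(G_j)$. Then $\mu(G_j)\ge\theta_j\mu(F)$ at every stage.

The process cannot reach $j=1$, because $G_1$ would be a single point of measure at least $\theta_1/(4Q)>\|\mu\|$. So it stops at an $\varepsilon_i$-balanced flat $G_i$ of some rank $i=i(F)\ge2$.

By \ref{B1}, $Z(G_i)\ge\theta_i^{\,i}\mu(F)^i/2$. By \ref{B3}, the bases of $F$ whose first $i$ entries span $G_i$ therefore have measure at least $2^{-r-1}\theta_i^{\,i}Z(F)$. Choose $i$ so that the flats with $i(F)=i$ satisfy $\sum Z(F)\ge1/(2r)$, and sum over these flats.
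\end{proof}

Fix this $i$, and write $\eta,\beta,\varepsilon$ for $\eta_i,\beta_i,\varepsilon_i$. Given an $r$-tuple $(x_1,\dots,x_r)$, put
\[
P_j=\langle x_1,\dots,x_{i-1},x_j\rangle\qquad(i\le j\le r).
\]
Let $\cB$ be the set of $r$-tuples of rank $r$ for which every $P_j$ is $\varepsilon$-balanced.

Given $x_1,\dots,x_{i-1}$, the events ``$P_j$ has rank $i$ and is $\varepsilon$-balanced'' are independent and have the same probability. Jensen's inequality, Claim~\ref{cl:level} and \eqref{eq:dep} therefore give
\begin{equation}\label{eq:B}
\mu(\cB)\ge\eta^{r-i+1}-r/K\ge\beta .
\end{equation}

Let $\cB(F)$ be the set of tuples in $\cB$ that span $F$, and let $b(F)=\mu(\cB(F))$. Choose a flat $H(F)\subsetneq F$ that maximizes the measure of the tuples in $\cB(F)$ having an entry in $H(F)$. Call this maximum $h(F)$.

\begin{claim}\label{cl:avoid}
$\sum_Fh(F)\le2r^2\varepsilon=\delta\beta/4$.
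\end{claim}

\begin{proof}[Proof of claim]
For $i\le j\le r$, let $\mathcal E_j$ be the set of $r$-tuples of rank $r$ that satisfy the following three conditions, where $F$ is the span of the tuple:
\begin{itemize}
\item $P_j$ is $\varepsilon$-balanced;
\item $P_j\not\subseteq H(F)$;
\item one of $x_1,\dots,x_{i-1},x_j$ lies in $H(F)$.
\end{itemize}

We first check that every tuple in $\cB(F)$ with an entry in $H(F)$ belongs to some $\mathcal E_j$. Suppose that one of $x_1,\dots,x_{i-1}$ lies in $H(F)$. The flats $P_i,\dots,P_r$ span $F$, so we can choose $j$ with $P_j\not\subseteq H(F)$. Otherwise $x_j\in H(F)$ for some $j\ge i$. In that case $P_j\not\subseteq H(F)$, because $i\ge2$ and $x_1\in P_j\setminus H(F)$.

Now fix $j$. Partition the $r$-tuples of rank $r$ into classes, according to the flat $P=P_j$ and the entries $x_l$ with $l\ge i$ and $l\ne j$. Within one class, the span $F$ is fixed, and $(x_1,\dots,x_{i-1},x_j)$ runs over all bases of $P$.

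If the class meets $\mathcal E_j$, then $P$ is $\varepsilon$-balanced and $P\cap H(F)$ is a proper subflat of $P$. The bases of $P$ with an entry in this subflat have measure at most $i\varepsilon\mu(P)^i$, which is at most $2i\varepsilon Z(P)$ by \ref{B1}. Thus $\mathcal E_j$ takes up at most a $2i\varepsilon$ fraction of the measure of each class. Hence $\mu(\mathcal E_j)\le2r\varepsilon$, and we sum over $j$.
\end{proof}

Call $F$ \textit{good} if
\[
\mu(F)\ge\frac{\beta}{8Q},\qquad b(F)\ge\frac\beta8Z(F)\qquad\text{and}\qquad h(F)\le\delta\, b(F).
\]
Consider the contribution to $\sum_Fb(F)$ of the flats that fail each condition. For the first it is at most $\beta/8$, by \ref{B2} and $b(F)\le Z(F)$. For the second it is at most $\beta/8$. For the third it is at most $\beta/4$, by Claim~\ref{cl:avoid}. By \eqref{eq:B}, the good flats therefore satisfy $\sum b(F)\ge\beta/2$.

Let $\pi$ be supported on the good flats, with $\pi(F)$ proportional to $b(F)$. Then $\pi(F)\le2\mu(F)^r/\beta$, and \ref{R1} holds.

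For a good flat $F$, let $\nu_F$ be the distribution of the first entry of a tuple drawn from $\mu$ conditioned on $\cB(F)$. If $H$ is a flat of rank less than $r$, then $H\cap F$ is a proper subflat of $F$. Hence $\nu_F(H)\le h(F)/b(F)\le\delta$, which is \ref{R3}.

It remains to prove \ref{R2}. Let $F$ be good, and let $H\subsetneq F$ be a flat. The bases of $F$ with no entry in $H$ have measure at least $b(F)-h(F)\ge\beta Z(F)/16$. By \ref{B4}, $\mu(F\setminus H)\ge\beta\mu(H)/16$, and so $\mu(F\setminus H)\ge\beta\mu(F)/17$.

Choosing the entries of a basis one at a time now gives $Z(F)\ge(\beta/17)^r\mu(F)^r$. Therefore
\[
\nu_F(x)\le\frac{\mu(x)\mu(F)^{r-1}}{b(F)}\le\frac8\beta\Big(\frac{17}{\beta}\Big)^r\,\frac{\mu(x)}{\mu(F)}.\qedhere
\]
\end{proof}

\section{Balanced supersaturation for flats}\label{sec:flats}

We prove a weighted statement for arbitrary matroids, since we will need it again for varieties.

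\begin{proposition}\label{prop:tuple}
For all $c>r\ge2$ there is a constant $K=K(r,c)\ge1$ with the following property. Let $X$ be an $(r,Q)$-bounded simple matroid, and let $\mu$ be a probability measure on $X$ with $\|\mu\|\le1/(KQ)$. Then there is a random sequence $y=(y_1,\dots,y_c)$ of distinct points of $X$, whose span has rank at most $r$, such that
\[
\Pr[y_I=z]\le K\,Q^{(|I|-r)_+}\,\mu(z)\qquad\text{for all $I\subseteq[c]$ and $z\in X^I$.}
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:key} with $\delta=1/\big(2r\binom cr\big)$, and let $K_0\ge1$ be its constant. Take $K$ large in terms of $K_0$ and $c$.

In case (S), let $F$ be a flat of rank at most $r$ with $\mu(F)\ge1/K_0$. Draw $y_1,\dots,y_c$ independently from $\mu$ conditioned on $F$. Two of them coincide with probability at most $c^2K_0\|\mu\|\le1/2$. After conditioning on their being distinct, we have $\Pr[y_I=z]\le2K_0^c\mu(z)$.

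In case (R), draw $F$ from $\pi$, and then draw $y_1,\dots,y_c$ independently from $\nu_F$. By \ref{R3}, any given $r$ of these points fail to span $F$ with probability at most $r\delta$. So with probability at least $1/2$, every $r$ of them form a basis of $F$. We condition on this event. The points are then distinct, since $r\ge2$.

Let $|I|=s\ge r$. If $y_I=z$, then $F$ is the span of $z$. By \ref{R1} and \ref{R2},
\[
\Pr[y_I=z]\le2\,\pi(F)\,\nu_F(z)\le2K_0^{s+1}\mu(F)^{r-s}\mu(z)\le2K_0^{2c+1}Q^{s-r}\mu(z).
\]
For $|I|<r$, enlarge $I$ to a set of size $r$ and sum over the added coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=k+1$, and let $\mu$ be uniform on $X$. By \eqref{eq:bounded}, $X$ is $(r,2N)$-bounded, so Proposition~\ref{prop:tuple} applies if $C$ is large. The random set $\mathbf E=\{y_1,\dots,y_c\}$ lies on a $k$-flat. For every $s$-set $L$ with $1\le s\le c$,
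\[
\Pr[L\subseteq\mathbf E]\le c^sK(2N)^{(s-r)_+}n^{-s}.
\]

The function $s\mapsto(s-r)_+$ is convex and vanishes at $s=1$. Hence $(s-r)_+\le(s-1)(c-r)/(c-1)$ for $1\le s\le c$, that is, $N^{(s-r)_+}\le M^{s-1}$. So \eqref{eq:spread} holds with a constant depending only on $k$ and $c$.

Finally, $M\le N^{1-1/c}\le n^{1-1/c}$ and $n\ge C$. Lemma~\ref{lem:sample} gives the required family.
\end{proof}

\section{Balanced supersaturation for varieties}\label{sec:var}

Let $D\ge2$ and $c>t$, with $t$, $m$ and $M$ as in \eqref{eq:tm} and \eqref{eq:Mvar}. Note that $t\ge k+2$. Let $K_1=K(t,c)$ be the constant from Proposition~\ref{prop:tuple}. We first work inside a single $(k+1)$-flat.

\begin{lemma}\label{lem:inner}
Let $\nu$ be a probability measure on a $(k+1)$-flat $W\subseteq\F_q^d$ with $\|\nu\|\le1/(2K_1q)$. Then there is a random sequence $y$ of $c$ distinct points of the support of $\nu$, which lie on a variety of pure dimension $k$ and degree at most $D$, such that
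\[
\Pr[y_I=z]\le K_1(2q)^{(|I|-t)_+}\nu(z)\qquad\text{for all $I$ and $z$.}
\]
\end{lemma}

\begin{proof}
Choose affine coordinates on $W$. Send each point to the vector in $\F_q^{t+1}$ formed by the values of all monomials of degree at most $D$ in these $k+1$ coordinates. The monomials of degrees $0$ and $1$ show that the vectors are nonzero and pairwise non-parallel. So they define a simple matroid on $W$.

This matroid is $(t,2q)$-bounded, because a subspace of codimension two lies in $q+1$ subspaces of codimension one. A nonempty set of rank at most $t$ lies in the zero set of a nonconstant polynomial of degree at most $D$ on $W$. Over $\overline{\F}_q$, this zero set has pure dimension $k$ and degree at most $D$. Now apply Proposition~\ref{prop:tuple}.
\end{proof}

\begin{proposition}\label{prop:var}
The supersaturation statement in Theorem~\ref{thm:var}(a) holds.
\end{proposition}

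\begin{proof}
Let $|X|=n\ge CN$, where $C$ is large, and let $\mu$ be uniform on $X$. Implicit constants in this proof depend only on $D$, $k$ and $c$. Put
\[
r=k+2,\qquad Q=2q^{d-k-1},\qquad\varphi(s)=(d-k-1)(s-r)_++(s-t)_+ .
\]
We will construct a random sequence $y$ of $c$ distinct points of $X$, lying on a variety of the required kind, such that
\begin{equation}\label{eq:phi}
\Pr[y_I=z]=O\big(q^{\varphi(|I|)}\mu(z)\big)\qquad\text{for all $I$ and $z$.}
\end{equation}

This is enough. The function $\varphi$ is convex, $\varphi(1)=0$, and $\varphi(c)=c(d-k)-m$. Hence $q^{\varphi(s)}\le M^{s-1}$ for $1\le s\le c$, and \eqref{eq:spread} follows. Also $\varphi(c)\le(d-k)(c-r)$, so $M\le N^{1-1/c}$ and Lemma~\ref{lem:sample} applies.

By \eqref{eq:bounded}, the affine matroid on $X$ is $(r,Q)$-bounded. Apply Lemma~\ref{lem:key} to it with $\delta=1/\big(2K_1r\binom cr\big)$, and let $K_0$ be the resulting constant.

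In case (S), a $(k+1)$-flat $W$ has $\mu(W)\ge1/K_0$. Let $\nu$ be $\mu$ conditioned on $W$. Then $\nu\le K_0\mu$ and $\|\nu\|\le K_0/(Cq)$, so Lemma~\ref{lem:inner} applies and gives \eqref{eq:phi}.

In case (R), draw $F$ from $\pi$. It lies on a $(k+1)$-flat, and by \ref{R1} and \ref{R2},
\[
\|\nu_F\|\le\frac{K_0^2Q}{n}\le\frac{2K_0^2}{Cq}.
\]
So we may draw $y$ by applying Lemma~\ref{lem:inner} to $\nu_F$.

Since $r\le t$, the law of any given $r$ entries of $y$, conditional on $F$, is at most $K_1$ times the product measure $\nu_F$. By \ref{R3}, these entries are affinely dependent with probability at most $K_1r\delta$. So with probability at least $1/2$, every $r$ entries form a basis of $F$. We condition on this event.

If $|I|=s\ge r$ and $y_I=z$, then $z$ determines $F$. Therefore
\[
\Pr[y_I=z]\le2\,\pi(F)\,K_1(2q)^{(s-t)_+}\nu_F(z)
=O\big(\mu(F)^{r-s}q^{(s-t)_+}\mu(z)\big)=O\big(q^{\varphi(s)}\mu(z)\big),
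\]
where the last step uses $\mu(F)\ge1/(K_0Q)$. Since $\varphi(r)=0$, the case $|I|<r$ follows by summing over added coordinates.
\end{proof}

\section{Proofs of Theorems~\ref{thm:turan}, \ref{thm:count} and~\ref{thm:var}}\label{sec:apps}

We treat flats and varieties together, with $M$ given by \eqref{eq:NM} or \eqref{eq:Mvar}. A $c$-subset of $\F_q^d$ is \textit{forbidden} if it lies on a flat or variety of the relevant kind. A set is evasive exactly when it contains no forbidden set. All parameters other than $q$, $p$ and $\ell$ are fixed. In both cases $M\to\infty$ and $M\le N^{1-1/c}$.

\subsection{Upper bounds}

\begin{lemma}\label{lem:containers}
There is a family $\cC$ of subsets of $\F_q^d$, each of size less than $CN$, such that $\log|\cC|=O(M\log^2q)$ and every evasive set is contained in a member of $\cC$.
\end{lemma}

\begin{proof}
Let $X\subseteq\F_q^d$ have size $n\ge CN$. Take the family $\cS$ given by Theorem~\ref{thm:main} or Proposition~\ref{prop:var}. With $\tau=M/n$, we have
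\[
\Delta_s(\cS)\le C(n/M)^{c-s}\le C^2\tau^{s-1}|\cS|/n\qquad(1\le s\le c).
\]
Evasive subsets of $X$ are independent in $\cS$. By Lemma~\ref{lem:container}, each of them lies in one of at most $(q^d+1)^{c\lceil M\rceil}$ subsets of $X$. Since $M=o(n)$, these subsets have size at most $(1-\gamma)n+c\lceil M\rceil\le(1-\gamma/2)n$.

Start with $\F_q^d$, and repeatedly replace each set of size at least $CN$ by these subsets. The process ends after $O(\log q)$ rounds. Each round multiplies the number of sets by at most $\exp(O(M\log q))$.
\end{proof}

For $Y\in\cC$, the variable $|Y\cap\Sp|$ is binomial with mean at most $CpN$. Apply Lemma~\ref{lem:chernoff} with $h=7CpN+\log|\cC|+\log q$, and take a union bound over $\cC$. Asymptotically almost surely,
\[
\alpha=O(pN+M\log^2q).
\]
This gives the upper bounds in Theorem~\ref{thm:turan}(ii) and (iii). The upper bound in (i) follows from $\alpha\le|\Sp|$.

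If $\ell\ge M\log^2q$, then $|\cC|\le a^\ell$ for a constant integer $a$. Hence
\[
A(\ell)\le a^\ell\binom{\lceil C\rceil N}{\ell}\le\binom{a\lceil C\rceil N}{\ell},
\]
which is the upper bound in Theorem~\ref{thm:count}. This also completes the proof of Theorem~\ref{thm:var}(a).

\subsection{Lower bounds}

\begin{lemma}\label{lem:few}
For flats, and for varieties with $m\ge D(k+1)(d-k)$, there are at most $Bq^{dc}/M^{c-1}$ forbidden sets, where $B$ is a constant.
\end{lemma}

\begin{proof}
There are $O(q^{(k+1)(d-k)})$ flats of dimension $k$, and each has $q^k$ points. So the number of forbidden sets for flats is $O(q^{(k+1)(d-k)+kc})=O(q^{dc}/M^{c-1})$.

For varieties, we use the Chow variety of effective $k$-cycles of degree $D\ge2$ in $\mathbb P^d$. Over any algebraically closed field, its dimension is
\[
\max\{D(k+1)(d-k),\,m\}.
\]
This is due to Eisenbud and Harris~\cite{EH} for curves, and to Azcue~\cite{Az} and Lehmann~\cite[Theorem~1.1]{Leh} in general. Under our hypothesis the dimension is $m$.

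Every variety of pure dimension $k$ and degree at most $D$ lies in the support of such a cycle, since we can add $k$-planes to raise the degree. The tuples $(\Gamma,x_1,\dots,x_c)$, where $\Gamma$ is a cycle and each $x_i$ lies in its support, form a variety of dimension at most $m+kc$. The Chow variety and this incidence relation are defined over $\mathbb Z$ (see~\cite[Section~I.3]{Kol}), so their complexity is bounded independently of $q$.

It follows that all orderings of forbidden sets lie on a subvariety of $(\mathbb P^d)^c$ of bounded degree and dimension at most $m+kc$. By~\cite[Lemma~1]{LW}, it has $O(q^{m+kc})=O(q^{dc}/M^{c-1})$ points over $\F_q$.
\end{proof}

Put $\lambda=pq^d$. Deleting one point from each forbidden subset of $\Sp$ gives
\[
\E\alpha\ge\lambda-B\lambda^c/M^{c-1}.
\]
So $\E\alpha\ge(1-o(1))\lambda$ if $\lambda=o(M)$. Since $\E\alpha$ is increasing in $p$, we also get $\E\alpha=\Omega(\min\{\lambda,M\})$ for every $p$. If $c$ is attainable, then intersecting $\Sp$ with a fixed evasive set of size $\Omega(N)$ gives $\E\alpha=\Omega(pN)$.

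To pass from expectations to typical values, let $\alpha_x$ be the size of a largest evasive subset of $\Sp\setminus\{x\}$. Then $\alpha-\alpha_x\in\{0,1\}$, and the difference vanishes for every $x$ outside a fixed largest evasive subset of $\Sp$. The Efron--Stein inequality~\cite[Theorem~3.1]{BLM} gives
\[
\operatorname{Var}\alpha\le\sum_x\E(\alpha-\alpha_x)^2\le\E\alpha .
\]
Since $\E\alpha\to\infty$, Chebyshev's inequality shows that $\alpha=(1+o(1))\E\alpha$ asymptotically almost surely. This proves the lower bounds in Theorem~\ref{thm:turan}.

Finally, let $1\le\ell\le\varepsilon M$, where $\varepsilon$ is small. A uniformly random $2\ell$-subset of $\F_q^d$ contains on average at most $B(2\ell)^c/M^{c-1}\le\ell/2$ forbidden sets. By Markov's inequality and deletion, at least half of all $2\ell$-sets contain an evasive $\ell$-set. Therefore
\[
A(\ell)\ge\frac12\binom{q^d}{2\ell}\Big/\binom{q^d-\ell}{\ell}
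=\frac12\binom{q^d}{\ell}\Big/\binom{2\ell}{\ell}\ge8^{-\ell}\binom{q^d}{\ell}.
\]
If $c$ is attainable, then the subsets of one evasive set of size at least $\varepsilon N$ give $A(\ell)\ge\binom{\varepsilon N}{\ell}$. This completes the proofs of Theorems~\ref{thm:turan}, \ref{thm:count} and~\ref{thm:var}(b).\qed

\section{Concluding remarks}\label{sec:end}

\begin{itemize}
\item When $c$ is not attainable, we do not determine the third range of Theorem~\ref{thm:turan}, and the bound $O(pN)$ can be far from the truth. For example, two secant lines of a $(2,4)$-evasive set can meet only at a point of the set. So such a set has $O(q^{(d-1)/2})$ points, which is much less than $N$ for $d\ge4$. At $p=1$, this range includes the problem of the largest cap in $\F_q^d$.

\item We have not removed the factor $\log^2q$, and our constants are not sharp. In particular, we do not settle the conjecture in~\cite{CNYZ} that the number of $\ell$-sets in general position is $\binom{(1+o(1))q}{\ell}$ for $\ell\ge q^{1/d+o(1)}$.

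\item If $m<D(k+1)(d-k)$, then hypersurfaces in $(k+1)$-flats no longer form a largest family of cycles, and we have only the upper bounds of Theorem~\ref{thm:var}(a). Finding the plateau in this range seems to require a version of Lemma~\ref{lem:key} for families such as rational normal scrolls, which our two-stage linear construction does not reach.
\end{itemize}

\end{document}
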